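\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\numberwithin{equation}{section}
\newcommand{\id}{\mathbb{I}}
\newcommand{\str}{\mathop{\rm str}\nolimits}
\newcommand{\diag}{\mathop{\rm diag}\nolimits}
\newcommand{\Rc}{\check R}
\newcommand{\Rh}{\hat R}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sH}{\mathsf{H}}

\begin{document}

\begin{titlepage}
\vspace*{1in}
\begin{center}
\LARGE Boundary fusion for all AdS/CFT bound states\\
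and the open-chain fusion hierarchy
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1in}

\begin{abstract}
We fuse AdS/CFT worldsheet boundary S-matrices for bound states of any size.
For every irreducible integrable boundary, we prove that the fused matrix is, up to a scalar,
the only solution of the boundary Yang-Baxter equation compatible with the
fundamental one. We deduce a two-term fusion relation, which gives every
bound-state double-row transfer matrix explicitly in terms of the fundamental
transfer matrix on the two sheets of the Zhukovsky variable. We then prove the
Hirota equation, and derive from the fundamental eigenvalues the generating
functionals that were conjectured for $Y=0$ branes and for branes at an angle.
\end{abstract}
\end{titlepage}

\section{Introduction}

In an integrable theory, the scattering of a bound state is fixed by the
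scattering of its constituents \cite{Karowski}. The algebraic form of this
statement is the fusion procedure, which exists for R-matrices \cite{KRS} and for
solutions of the boundary Yang-Baxter equation \cite{Cherednik,Sklyanin,MN,Zhou}.
Besides new R- and K-matrices, it produces functional relations among commuting
transfer matrices.

The $su(2|2)$ S-matrix of AdS/CFT \cite{Beisert05} does not become a projector at
its fusion points, so the usual procedure has to be modified. This was done in
the bulk by Beisert, de Leeuw and Nag \cite{BLN}. Nepomechie and Pimenta
\cite{NP} then gave a boundary fusion formula for two particles, and checked it
on the $Y=0$ brane \cite{HM,AN}. They left open the case of $M>2$ particles, for
which $Y=0$ boundary S-matrices had been obtained from symmetry \cite{CY,Palla}.

All values of $M$ are needed for wrapping corrections, which are sums over
transfer matrices with a bound state in the auxiliary space. For closed chains, a
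generating functional for the eigenvalues was proposed in \cite{Beisert06} and
confirmed by the algebraic Bethe ansatz in \cite{ALST}. For open chains, Bajnok,
Nepomechie, Palla and Suzuki \cite{BNPS} conjectured a generating functional for
two $Y=0$ branes, and tested it numerically at $M=2$. Zhang et al.\ \cite{Zhang}
proposed one for branes at an angle, on which the wrapping computation of
\cite{BN} rests. To our knowledge, neither has been proved, nor has the Hirota
equation for these open chains.

Here we carry out boundary fusion for all $M$, and use it to solve the fusion
hierarchy for arbitrary irreducible boundaries. The key point is that a bound
state can be assembled in several ways, since each intermediate Zhukovsky
variable $x$ can be replaced by $1/x$. It is known that these variables drop out
of closed-chain eigenvalues, up to normalization \cite{GKV,ALST}. We prove that
the replacement multiplies the symmetric and the antisymmetric open-chain
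transfer matrices by two \emph{different} scalars. Each fusion relation therefore
yields two linear equations, which determine both transfer matrices.

Section \ref{sec:bulk} collects the properties of bulk fusion that we need.
Section \ref{sec:boundary} contains the boundary fusion formula and its
uniqueness. In Section \ref{sec:transfer} we obtain the two-term fusion relation
(\ref{main}), the Hirota equation and the two generating functionals. Section
\ref{sec:discussion} discusses what remains open. The proofs are given in the
appendices.

\section{Bulk fusion}\label{sec:bulk}

Let $V=\mathbb{C}^{2|2}$, with bosonic states $|1\rangle,|2\rangle$ and fermionic
states $|3\rangle,|4\rangle$. A rapidity $z$ determines $U=e^{ip/2}$ and $x^\pm$,
with
\begin{equation}
U^2=\frac{x^+}{x^-}\,,\qquad v(x^+)-v(x^-)=\frac{2i}{g}\,,\qquad v(x)=x+\frac1x\,.
\end{equation}
Under $z\to-z$ we have $x^\pm\to-x^\mp$ and $U\to1/U$. We take the graded S-matrix
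$R(z,w)$ of \cite{AF}, recalled in Appendix \ref{sec:S}, and set
\begin{equation}
\Rc(z,w)=\mP R(z,w):\quad V(z)\otimes V(w)\to V(w)\otimes V(z)\,,
\end{equation}
where $\mP$ is the graded permutation. This matrix commutes with centrally
extended $su(2|2)$, and it obeys the Yang-Baxter equation, unitarity
$\Rc(w,z)\Rc(z,w)=\id$, and $\Rc(z,z)=\id$. It also obeys crossing-unitarity: for
every operator $Y$ on $V$,
\begin{equation}
\str_2\left[\Rc(z,-w)\,(Y\otimes\id)\,\Rc(z,-w)^{-1}\right]=r(z,w)\,\str(Y)\,\id\,,
\label{cross}
\end{equation}
where
\begin{equation}
r(z,w)=\frac{\kappa(x^+(z),x^-(w))\,\kappa(x^-(z),x^+(w))}
{\kappa(x^+(z),x^+(w))\,\kappa(x^-(z),x^-(w))}\,,\qquad
\kappa(x,y)=\frac{x+y}{1+xy}\,.
\label{rdef}
\end{equation}

For a list $\bz=(z_1,\ldots,z_M)$ we write
$V(\bz)=V(z_1)\otimes\cdots\otimes V(z_M)$ and $\bar\bz=(-z_M,\ldots,-z_1)$. The
symbol $\Rc_k$ denotes $\Rc$ acting on the factors $k,k+1$, and $\Rc(\bz,\bw)$
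denotes the product of $\Rc$'s that exchanges the blocks $V(\bz)$ and $V(\bw)$.

\subsection{Symmetric and antisymmetric representations}

We call $\bz$ a \emph{string} if
\begin{equation}
x^+(z_k)=x_{k-1}\,,\qquad x^-(z_k)=x_k\,,\qquad k=1,\ldots,M\,,
\end{equation}
for some $x_0,\ldots,x_M$. Then $\bar\bz$ is also a string. Strings are always
taken to be generic, meaning that $x_0$ avoids a countable set. In particular,
$x_k\neq\pm1$ and $v(x_j)+v(x_k)\neq0$, so that every $\Rc(z_j,-z_k)$ is finite
and invertible. Identities extend to other values by continuity.

On a string, $\Rc(z_k,z_{k+1})$ has rank 8. Let $\mN_k\subset V(\bz)$ be the
kernel of $\Rc_k(z_k,z_{k+1})$. The antisymmetric and symmetric bound states are
\begin{equation}
\mA(\bz)=\mN_1\cap\cdots\cap\mN_{M-1}\,,\qquad
\mS(\bz)=V(\bz)/(\mN_1+\cdots+\mN_{M-1})\,.
\end{equation}
We write $\mA_{ij}$ and $\mS_{ij}$ for the spaces of the substring running from
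$x_i$ to $x_j$, with $\mA_{ii}=\mS_{ii}=\mathbb{C}$. The letters $\mB,\mC$ stand
for bound states of either type, and $\bar\mB$ for the reflected bound state. The
following property is proved in Appendix \ref{sec:bulkproof}, as are (B2)--(B4)
below.

\medskip\noindent
{\bf (B1)} Both $\mA(\bz)$ and $\mS(\bz)$ are irreducible $su(2|2)$ multiplets of
dimension $4M$. The maps induced by the identity of $V(\bz)$ form an exact
sequence
\begin{equation}
0\to\mA_{0M}\to\mA_{0,M-1}\otimes\mS_{M-1,M}\to\cdots\to
\mA_{01}\otimes\mS_{1M}\to\mS_{0M}\to0\,.
\label{koszul}
\end{equation}

\subsection{Fused bulk S-matrices}

By the Yang-Baxter equation, $\Rc(\bz,\bw)$ preserves the subspaces $\mN_k$ of
both strings. It therefore induces fused matrices
$\Rc(\mB,\mC):\mB\otimes\mC\to\mC\otimes\mB$. We write $w$ in place of $\mC$ for a
fundamental particle. When dealing with $\mA$ we also use the normalization
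$\Rh=-\Rc/a_3$, in which $\Rh|33\rangle=|33\rangle$; here $a_3$ is the amplitude
in (\ref{ak}). When dealing with $\mS$ we set $\Rh=\Rc$, so that
$\Rh|11\rangle=|11\rangle$.

Since $v(x)=v(1/x)$, replacing $x_k$ by $1/x_k$ for one $k$ with $0<k<M$ gives
another string $\bz^*$. We call this a \emph{flip}, and mark flipped quantities
with a star. A shift of the rapidity changes the sign of $U$ without changing
$x^\pm$, so we can and do choose $z^*_k,z^*_{k+1}$ such that
$U(z_k)U(z_{k+1})$ is unchanged.

\medskip\noindent
{\bf (B2)} There is an $su(2|2)$ isomorphism $J:\mB\to\mB^*$ which fixes
$|3\cdots3\rangle$ in the case of $\mA$, and $|1\cdots1\rangle$ in the case of
$\mS$. It is induced by the two-particle isomorphism on the factors $k,k+1$, and
\begin{equation}
\Rh(\mB^*,w)\,(J\otimes\id)=(\id\otimes J)\,\Rh(\mB,w)\,.
\label{JR}
\end{equation}

\noindent
{\bf (B3)} If the string of $\mB'$ tends to that of $\mB$, then
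$\Rh(\mB',\mB)\to\id$.

\medskip\noindent
{\bf (B4)} The relation (\ref{cross}) holds for $\Rc(\mB,\bar\mC)$, with $Y$ an
operator on $\mB$, and with $r$ replaced by its product over all pairs of
constituents. Either bound state may be replaced by a full space $V(\bz)$.

\section{Boundary fusion}\label{sec:boundary}

Let $W$ be a finite-dimensional graded space of boundary states. Let
$K(z):W\otimes V(-z)\to W\otimes V(z)$ be an even, meromorphic and generically
invertible solution of the boundary Yang-Baxter equation
\begin{equation}
\Rc(z,w)\,K(z)\,\Rc(w,-z)\,K(w)=K(w)\,\Rc(z,-w)\,K(z)\,\Rc(-w,-z)\,.
\label{BYBE}
\end{equation}
Here and below, $K$ acts on $W$ and the particle next to it. For $W=\mathbb{C}$,
(\ref{BYBE}) is the equation used in \cite{NP}, multiplied on both sides by $\mP$.
We call the boundary \emph{irreducible} if the only even operators on $W$ that
commute with all $K(z)$ are scalars. This is automatic for $W=\mathbb{C}$.

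Following \cite{Cherednik,Zhou}, we reflect $M$ particles one after another:
\begin{equation}
\KK(\bz)=L_1L_2\cdots L_M\,,\qquad
L_j=\Rc_{j-1}(z_j,-z_1)\cdots\Rc_1(z_j,-z_{j-1})\,K(z_j)\,.
\label{Kfused}
\end{equation}
This operator maps $W\otimes V(\bar\bz)$ to $W\otimes V(\bz)$. We prove three
statements about it in Appendix \ref{sec:boundproof}.

\medskip\noindent
{\bf (K1)} On a string, $\KK(\bz)$ maps $W\otimes\mN_{M-k}(\bar\bz)$ onto
$W\otimes\mN_k(\bz)$. The induced invertible matrices
$K_\mB:W\otimes\bar\mB\to W\otimes\mB$ satisfy
\begin{equation}
\Rc(\mB,\mC)\,K_\mB\,\Rc(\mC,\bar\mB)\,K_\mC
=K_\mC\,\Rc(\mB,\bar\mC)\,K_\mB\,\Rc(\bar\mC,\bar\mB)
\label{fusedBYBE}
\end{equation}
for any two bound states $\mB,\mC$.

\medskip\noindent
{\bf (K2)} Suppose that the boundary is irreducible. If an even map
$L:W\otimes\bar\mB\to W\otimes\mB$ satisfies
\begin{equation}
\Rc(w,\mB)\,K(w)\,\Rc(\mB,-w)\,L=L\,\Rc(w,\bar\mB)\,K(w)\,\Rc(\bar\mB,-w)
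\label{mixed}
\end{equation}
for all $w$, then $L$ is a multiple of $K_\mB$.

\medskip\noindent
{\bf (K3)} For an irreducible boundary, a flip changes $K_\mB$ only by a nonzero
scalar $c$,
\begin{equation}
K_{\mB^*}=c\,J\,K_\mB\,\bar J^{-1}\,,
\label{Kflip}
\end{equation}
where $\bar J$ is the isomorphism (B2) of the reflected string.

\medskip
For $M=2$, (\ref{Kfused}) reads
$K_1(z_1)R_{21}(z_2,-z_1)K_2(z_2)\mP_{12}$. The matrices $K_\mS$ and $K_\mA$ are
then the fused and the complementary fused K-matrices of \cite{NP}, where
(\ref{fusedBYBE}) was proved with one particle fundamental. By (K2), a bound-state
boundary S-matrix found by any other method, as in \cite{CY,Palla}, is
proportional to $K_\mB$ as soon as it obeys (\ref{mixed}). By (K3), $K_\mB$ is
independent of the way the bound state is assembled, up to normalization and a
change of basis.

\section{Fused transfer matrices}\label{sec:transfer}

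We now take two irreducible boundaries $(K,W)$ and $(K',W')$, and a chain of
$N\ge1$ particles with generic rapidities $\bw=(w_1,\ldots,w_N)$. The double-row
monodromy matrix
\begin{equation}
K^\bw(z)=\Rc(z,\bw)\,K(z)\,\Rc(\bw,-z)
\label{dressed}
\end{equation}
is again a solution of (\ref{BYBE}) \cite{Sklyanin}, with boundary space
$W\otimes V(\bw)$. Let $\KK^\bw$ and $\KK'$ be the products (\ref{Kfused}) built
from $K^\bw$ and $K'$. The states of the system are the linear maps
$\phi:W'\to W\otimes V(\bw)$, and we define
\begin{equation}
X(\bz)\phi=\KK^\bw(\bz)\,(\phi\otimes\id)\,\KK'(\bz)^{-1}\,,\qquad
T_\mB\,\phi=\frac{1}{\nu(\bz)}\,\str_\mB\,X(\bz)\phi\,,
\label{Tdef}
\end{equation}
with the normalization
\begin{equation}
\nu(\bz)=\prod_{k}\kappa(x^+(z_k),x^-(z_k))\prod_{j<k}r(z_j,z_k)\,.
\end{equation}
By (K1), $X(\bz)\phi$ preserves each $\mN_k$, so the partial supertrace is well
defined. We use the same definition for any other subquotient of $V(\bz)$ that is
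preserved by all $X(\bz)\phi$.

We write $t(z)=T_{V(z)}$. For $W'=\mathbb{C}$, the operator
$\kappa(x^+,x^-)\,t(z)$ is the usual open-chain transfer matrix
\cite{Sklyanin,MuN}, with left boundary matrix $K'(z)^{-1}$.

\subsection{A two-term fusion relation}

Let $S_{ij}$ and $A_{ij}$ be the transfer matrices of $\mS_{ij}$ and $\mA_{ij}$,
with $S_{ii}=A_{ii}=1$, and $S_{ij}=A_{ij}=0$ for $i>j$. We show in Appendix
\ref{sec:Tproof} that all of them commute, and that
\begin{equation}
\sum_{k=i}^{j}(-1)^{k-i}A_{ik}\,S_{kj}=0\,,\qquad i<j\,.
\label{wronski}
\end{equation}
We also show that under a flip of $x_k$,
\begin{equation}
S^*_{ij}=\sigma_k\,S_{ij}\,,\qquad A^*_{ij}=\alpha_k\,A_{ij}\,,\qquad i<k<j\,,
\label{Tflip}
\end{equation}
with scalars that do not depend on $i$ and $j$:
\begin{equation}
\sigma_k=\frac{c_\mS}{c'_\mS}\,,\qquad
\alpha_k=\frac{c_\mA}{c'_\mA}\,\frac{f(x_k)}{f(1/x_k)}\,.
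\label{sigal}
\end{equation}
Here $c$ and $c'$ are the scalars in (\ref{Kflip}) for $K$ and $K'$, evaluated on
the two-particle string $(z_k,z_{k+1})$, and
\begin{equation}
f(x)=\frac{F(x)}{F(-x)}\,,\qquad
F(x)=\prod_{l=1}^N\big(x-x^-(w_l)\big)\big(x+x^+(w_l)\big)\,.
\end{equation}
Only $\alpha_k$ depends on $\bw$, so $\alpha_k\ne\sigma_k$.

The relations (\ref{wronski}) and (\ref{Tflip}) imply our main result: for
$i<k<j$,
\begin{equation}
S_{ij}=\frac{\alpha_k\,S_{ik}S_{kj}-S^*_{ik}S^*_{kj}}{\alpha_k-\sigma_k}\,,\qquad
A_{ij}=\frac{\sigma_k\,A_{ik}A_{kj}-A^*_{ik}A^*_{kj}}{\sigma_k-\alpha_k}\,.
\label{main}
\end{equation}
The first relation involves only symmetric representations, and the second only
antisymmetric ones. Iterating them expresses $S_{0M}$ and $A_{0M}$ as sums of
$2^{M-1}$ products of fundamental transfer matrices.

\subsection{Hirota equation}

The rectangular representations $(a,s)$ of $su(2|2)$, with $a$ rows and $s$
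columns, exist for $a\le2$ or $s\le2$. The spaces $(a,1)$ and $(1,s)$ are
$\mA_{0a}$ and $\mS_{0s}$. For $a,s\ge2$, we construct in Appendix
\ref{sec:bulkproof} an injection and a surjection,
\begin{equation}
\mA_{0,a+1}\otimes\mA_{1a}\hookrightarrow\mA_{0a}\otimes\mA_{1,a+1}\,,\qquad
\mS_{0s}\otimes\mS_{1,s+1}\twoheadrightarrow\mS_{0,s+1}\otimes\mS_{1s}\,,
\label{rect}
\end{equation}
both of which are products of bulk S-matrices. We take $(a,2)$ to be the cokernel
of the first, and $(2,s)$ to be the kernel of the second. These spaces have
dimension 16; compare the long representations in \cite{ALT}.

We show in Appendix \ref{sec:Tproof} that the transfer matrices $T_{a,s}$ of all
these spaces are given by determinants of Bazhanov-Reshetikhin type \cite{BR},
\begin{equation}
T_{a,s}=\det_{0\le i,j<a}\big(S_{i,s+j}\big)=\det_{0\le i,j<s}\big(A_{i,a+j}\big)\,,
\label{dets}
\end{equation}
and that the determinants vanish for $a,s\ge3$. They obey the Hirota equation
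\begin{equation}
T^+_{a,s}\,T^-_{a,s}=T_{a+1,s}\,T_{a-1,s}+T_{a,s+1}\,T_{a,s-1}\,,\qquad
T_{0,s}=T_{a,0}=1\,.
\label{hirota}
\end{equation}
Here $T^+$ and $T^-$ are evaluated on $x_0,\ldots,x_{a+s-1}$ and
$x_1,\ldots,x_{a+s}$ respectively, and the strings on the right-hand side have
the same center as $x_0,\ldots,x_{a+s}$.

\subsection{AdS/CFT open chain: branes at an angle}

Consider now a $Y=0$ brane \cite{HM} and its rotation by an angle $\theta$,
\begin{equation}
K(z)=\diag(U^{-1},-U,1,1)\,,\qquad K'(z)=O(\theta)^{-1}K(z)\,O(\theta)\,,
\end{equation}
where $O(\theta)$ rotates the two bosonic states. Since $K'(z)^{-1}=K'(-z)$, the
operator $\kappa\,t$ is the transfer matrix of \cite{Zhang}, and for $\theta=0$
that of \cite{BNPS}. It depends on $z$ only through $x^\pm$, so we write it as a
function of these two variables.\footnote{A rescaling of the parameter $\eta(z)$
of Appendix \ref{sec:S} conjugates every factor by a matrix
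$\diag(1,1,\lambda,\lambda)$ in the auxiliary space. The change $U\to-U$ conjugates
$t$ by the fermion parity of the chain. Neither affects $t$.}

The rotation commutes with $\Rc$ and $J$, so $c'=c$. Hence $\sigma_k=1$ and
$\alpha_k=f(x_k)/f(1/x_k)$, and (\ref{main}) gives
\begin{align}
S_{0M}&=\sum_{y_k=x_k^{\pm1}}\ \prod_{k=1}^{M}t(y_{k-1},y_k)
\prod_{k=1}^{M-1}\frac{f(y_k)}{f(y_k)-f(1/y_k)}\,,\nonumber\\
A_{0M}&=\sum_{y_k=x_k^{\pm1}}\ \prod_{k=1}^{M}t(y_{k-1},y_k)
\prod_{k=1}^{M-1}\frac{f(1/x_k)}{f(1/y_k)-f(y_k)}\,.
\label{explicit}
\end{align}
The sums run over $y_1,\ldots,y_{M-1}$, with $y_0=x_0$ and $y_M=x_M$. These are
operator identities, and do not rely on a Bethe ansatz.

We next apply them to the eigenvalues. Define $u$ by $v(x^\pm)=2u^\pm/g$, where
$u^\pm=u\pm\frac i2$. Let $q(x)=\prod_{j=1}^m(x^2-\xi_j^2)$, and let $Q(u)$ be the
even polynomial whose zeros are the second-level Bethe roots. The Bethe ansatz
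eigenvalues of $t$ found in \cite{Zhang}, in the form given in \cite{BN}, are
\begin{equation}
\Lambda=h\,(\sG+\sH+\sC-\sA-\sB)\,,\qquad
h=\frac{u^-}{g}\Big(\frac{x^+}{x^-}\Big)^{N-m}\frac{F(x^-)}{F(x^+)}\,,
\label{eig}
\end{equation}
where
\begin{align}
\sA&=\frac{q(x^+)}{f(x^-)\,q(x^-)}\,,&
\sB&=\frac{u^+}{u^-}\,f(1/x^+)\,\frac{q(1/x^-)}{q(1/x^+)}\,,\nonumber\\
\sG&=\frac{q(x^+)}{q(x^-)}\,\frac{Q(u-i)}{Q(u)}\,,&
\sH&=\frac{u^+}{u^-}\,\frac{q(1/x^-)}{q(1/x^+)}\,\frac{Q(u+i)}{Q(u)}\,,
\label{letters}
\end{align}
and the inhomogeneous term is
\begin{equation}
\sC=-\frac{4u\sin^2\theta}{u^-\,Q(u)}\;q(x^+)\,q(1/x^-)
\prod_{j=1}^m\Big(-\frac{g^2}{4\xi_j^2}\Big)\,.
\end{equation}
With $\mD=e^{-\frac i2\partial_u}$, the generating functional proposed in
\cite{Zhang} is
\begin{equation}
\mW^{-1}=(1-\mD\sA\mD)^{-1}
\big[1-\mD(\sG+\sH+\sC)\mD+\mD\sG\mD^2\sH\mD\big](1-\mD\sB\mD)^{-1}\,.
\label{Wtheta}
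\end{equation}
Expand it as
\begin{equation}
\mW=\sum_{M\ge0}\mD^M\Lambda^S_M\,\mD^M\,,\qquad
\mW^{-1}=\sum_{M\ge0}(-1)^M\,\mD^M\Lambda^A_M\,\mD^M\,.
\label{expand}
\end{equation}
We prove in Appendix \ref{sec:Wproof} that any common eigenvector of the $t(z)$
with eigenvalue (\ref{eig}) is, for every $M$, an eigenvector of $S_{0M}$ and
$A_{0M}$, with eigenvalues
\begin{equation}
h(z_1)\cdots h(z_M)\,\Lambda^S_M\qquad\mbox{and}\qquad
h(z_1)\cdots h(z_M)\,\Lambda^A_M\,.
\label{claim}
\end{equation}
Here $\Lambda^{S}_M$ and $\Lambda^{A}_M$ are evaluated at the center of the string.
This is the conjecture of \cite{Zhang}.

\subsection{AdS/CFT open chain: two $Y=0$ branes}

For $\theta=0$, the eigenvalues of $t$ are written in \cite{BNPS}, following
\cite{Galleas}, in a different grading:
\begin{equation}
\Lambda=h\,(\lambda_1-\lambda_2-\lambda_3+\lambda_4)\,,\qquad
h=\frac{u^-}{g}\Big(\frac{x^+}{x^-}\Big)^{m-1}\frac{1}{f(x^+)}\,,
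\label{eig0}
\end{equation}
where
\begin{align}
\lambda_1&=f(x^+)\,\frac{q(x^-)}{q(x^+)}\,,&
\lambda_2&=\frac{q(x^-)}{q(x^+)}\,\frac{Q(u+i)}{Q(u)}\,,\nonumber\\
\lambda_3&=\frac{u^+}{u^-}\,\frac{q(1/x^+)}{q(1/x^-)}\,\frac{Q(u-i)}{Q(u)}\,,&
\lambda_4&=\frac{u^+}{u^-}\,\frac{q(1/x^+)}{f(1/x^-)\,q(1/x^-)}\,.
\end{align}
Appendix \ref{sec:Wproof} shows that (\ref{expand}) and (\ref{claim}) hold also
for the eigenvalues (\ref{eig0}), now with
\begin{equation}
\mW^{-1}=(1-\mD\lambda_1\mD)(1-\mD\lambda_2\mD)^{-1}
(1-\mD\lambda_3\mD)^{-1}(1-\mD\lambda_4\mD)\,.
\label{W0}
\end{equation}
This is the conjecture of \cite{BNPS}, Eq.\ (3.43) there.

\section{Discussion}\label{sec:discussion}

Boundary fusion for AdS/CFT now covers every bound state and every irreducible
solution of (\ref{BYBE}), with or without boundary degrees of freedom. The
resulting hierarchy is solved by (\ref{main}), in which the two boundaries enter
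the coefficients only through two-particle data. That relation says that the
matrix $(S_{ij})_{i<k<j}$ has rank at most two. It is thus an operator counterpart
of the two-term Wronskian form of the T-functions in the closed-string Y-system
\cite{GKLV}.

We have not proved that the Bethe ansatz for the \emph{fundamental} transfer
matrix is complete. The generating functionals are established for each
eigenvector whose fundamental eigenvalue has the Bethe form (\ref{eig}) or
(\ref{eig0}). The relations (\ref{main}), (\ref{hirota}) and (\ref{explicit}) hold
on all states in any case, and may be a useful starting point for the
completeness problem. We have also dealt only with the matrix structure of the
S-matrices, and not with their dressing factors.

\appendix

\section{Fundamental bulk S-matrix}\label{sec:S}

Let $a,b\in\{1,2\}$ and $\alpha,\beta\in\{3,4\}$, and put
$s_b=|12\rangle-|21\rangle$ and $s_f=|34\rangle-|43\rangle$. The matrix
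$R(z_1,z_2)$ of \cite{AF,NP} equals $a_1$ on symmetric pairs of bosons, and $a_3$
on symmetric pairs of fermions. On the remaining states,
\begin{align}
R|a\alpha\rangle&=a_5|a\alpha\rangle+a_{10}|\alpha a\rangle\,,&
R\,s_b&=a_2s_b+2a_8s_f\,,\nonumber\\
R|\alpha a\rangle&=a_9|a\alpha\rangle+a_6|\alpha a\rangle\,,&
R\,s_f&=2a_7s_b+a_4s_f\,.
\end{align}
We abbreviate $D=x_1^+-x_2^-$, $E=x_1^--x_2^+$, $\delta_\pm=x_1^\pm-x_2^\pm$,
$d_j=x_j^+-x_j^-$, $\ell=x_1^-x_2^--1$ and $\omega=U_1/U_2$, and also
\begin{equation}
b_1=\frac{\delta_+(x_1^-x_2^+-1)\,x_2^-}{\ell\,x_2^+}\,,\qquad
b_2=\frac{\delta_+(x_1^+x_2^--1)\,x_1^-}{\ell\,x_1^+}\,.
\end{equation}
With $\eta_j=\eta(z_j)$, where $\eta^2=iU(x^--x^+)$ and $\eta(-z)=\eta(z)/U$, the
amplitudes are
\begin{gather}
a_1=1\,,\quad a_2=\frac{2b_1-D}{D}\,,\quad a_3=\frac{\omega E}{D}\,,\quad
a_4=\omega\,\frac{2b_2-E}{D}\,,\quad a_5=\frac{U_1\delta_-}{D}\,,\quad
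a_6=\frac{\delta_+}{U_2D}\,,\nonumber\\
a_7=\frac{i\,d_1d_2\,\delta_+}{\ell D\,U_2\eta_1\eta_2}\,,\quad
a_8=-\frac{i\,\delta_+\,\eta_1\eta_2}{\ell D\,U_1U_2^2}\,,\quad
a_9=\frac{\omega\,d_1\eta_2}{D\,\eta_1}\,,\quad
a_{10}=\frac{d_2\,\eta_1}{D\,\eta_2}\,.
\label{ak}
\end{gather}

The supercharges $\mathbb{Q}$ act on $V(z)$ by
\begin{equation}
\mathbb{Q}^\alpha_a|b\rangle=\sqrt{g/2}\;\eta\,\delta_{ab}|\alpha\rangle\,,\qquad
\mathbb{Q}^\alpha_a|\beta\rangle=\sqrt{g/2}\;\frac{i(U^2-1)}{\eta}\,
\epsilon^{\alpha\beta}\epsilon_{ab}|b\rangle\,,
\end{equation}
and on tensor products as $\mathbb{Q}\otimes U+\id\otimes\mathbb{Q}$. The conjugate
supercharges have $U^{-1}$ in place of $U$ in the coproduct. On a string, the three
central charges are
\begin{equation}
\frac{ig}{2}\Big(\frac{x_0}{x_M}-1\Big)\,,\qquad
\frac{ig}{2}\Big(1-\frac{x_M}{x_0}\Big)\,,\qquad
\frac{g}{2i}\Big(x_0-\frac1{x_0}-x_M+\frac1{x_M}\Big)\,.
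\label{central}
\end{equation}
The first of these is $\{\mathbb{Q}^3_1,\mathbb{Q}^4_2\}$.

Crossing-unitarity is a known property, but we verify the precise form
(\ref{cross}). The constraint $v(x_1^+)-v(x_2^+)=v(x_1^-)-v(x_2^-)$ gives
\begin{equation}
\delta_+\delta_--d_1d_2=DE\,,\quad b_1E+b_2D=2\delta_+\delta_-\,,\quad
b_1b_2-\delta_+\delta_-=D^2a_7a_8/\omega\,.
\end{equation}
It follows that
\begin{equation}
a_5a_6-a_9a_{10}=a_2a_4-4a_7a_8=a_1a_3\,,\qquad
a_1a_4+a_2a_3=2(a_5a_6+a_9a_{10})\,.
\label{quad}
\end{equation}
Hence $a_1a_3R^{-1}$ is obtained from $R$ by exchanging $a_1\leftrightarrow a_3$,
$a_2\leftrightarrow a_4$, $a_5\leftrightarrow a_6$, and reversing the signs of
$a_7,\ldots,a_{10}$.

The map $\Phi(Y)=a_1a_3\str_1(R\,Y_1R^{-1})$ commutes with $su(2)\oplus su(2)$,
and $\Phi(\id)=0$. It is therefore fixed by the following matrix elements, in
which $e_{jk}$ are the matrix units:
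\begin{align}
\Phi(e_{12})_{12}&=-\Phi(e_{34})_{34}
=a_1a_3-\tfrac12(a_1a_4+a_2a_3)+2a_9a_{10}=0\,,\nonumber\\
\Phi(e_{13})_{13}&=\tfrac12(3a_1-a_2)(a_{10}-a_{10})=0\,,\qquad
\Phi(e_{13})_{42}=a_8a_5-a_5a_8=0\,,\nonumber\\
\Phi(e_{31})_{31}&=\tfrac12(3a_3-a_4)(a_9-a_9)=0\,,\qquad
\Phi(e_{31})_{24}=a_7a_6-a_6a_7=0\,,\nonumber\\
\Phi(e_{11})_{22}&=\tfrac14(a_1+a_2)(a_3+a_4)=a_5a_6+a_7a_8=\Phi(e_{11})_{33}\,.
\end{align}
Thus $\str_1(R\,Y_1R^{-1})=\rho\,\str(Y)\,\id$, with
\begin{equation}
\rho=\frac{a_5a_6+a_7a_8}{a_1a_3}=\frac{b_1b_2}{DE}
=\frac{\delta_+\delta_-\,(x_1^-x_2^+-1)(x_1^+x_2^--1)}
{DE\,(x_1^+x_2^+-1)(x_1^-x_2^--1)}\,.
\end{equation}
Setting $z_1=z$ and $z_2=-w$ gives (\ref{cross}).

\section{Proof of the bulk fusion properties}\label{sec:bulkproof}

\paragraph{Proof of (B1).}
We use the method of leading monomials for quadratic algebras \cite{PP}. At
$x_1^-=x_2^+$ we have $a_3=0$ and $a_7,a_9\ne0$. By (\ref{quad}), the kernel of $R$
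is then spanned by the three symmetric pairs of fermions, the four vectors
$a_9|a\alpha\rangle-a_5|\alpha a\rangle$, and $2a_7s_b-a_2s_f$.

Order the letters as $3<4<1<2$, and order words lexicographically. The leading
(largest) words of these eight vectors are
\[
33,\ 43,\ 44,\ 13,\ 14,\ 23,\ 24,\ 21\,.
\]
We call these pairs \emph{descents}. The leading word of a vector in $\mN_k$ has a
descent at position $k$. The words with a descent at every position are
$2^\epsilon1^{\epsilon'}4^m3^n$ with $\epsilon,\epsilon'\in\{0,1\}$. There are $4M$
of them, so $\dim\mA\le4M$.

Conversely, $\mA$ is an $su(2|2)$ submodule containing $\Omega=|3\cdots3\rangle$.
Consider the action of the $su(2)$ that rotates the fermions. The vector $\Omega$
generates $M+1$ states with no boson. Each of the two nonzero vectors
$\mathbb{Q}^4_a\Omega$ generates at least $M$ states with one boson. For $M\ge2$,
the vector $\mathbb{Q}^4_1\mathbb{Q}^4_2\Omega$ has a nonzero component with two
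bosons, so it generates at least $M-1$ further states. Hence $\dim\mA=4M$, and every
word consisting of descents is the leading word of a vector in $\mA$.

Now cut an arbitrary word into maximal pieces that consist of descents. For each
piece, take a vector of the corresponding $\mA_{ij}$ with that leading word, and
form the tensor product. By triangularity, the resulting vectors are a basis of
$V(\bz)$. Those with a descent at position $k$ lie in $\mN_k$. Their number is
$8\cdot4^{M-2}=\dim\mN_k$, so they span $\mN_k$.

Consequently, $\mA_{0j}\otimes\mS_{jM}$ has as a basis the words whose set of
descent positions is $\{1,\ldots,j-1\}$ or $\{1,\ldots,j\}$. (For $j=M$ only the
first set occurs, and for $j=0$ only the empty set.) The map in (\ref{koszul})
kills the words of the second kind, and sends those of the first kind to basis
vectors. This proves exactness.

Counting the weights of words gives the $su(2)\oplus su(2)$ content, labeled by
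dimensions:
\[
\mA=(1,M+1)\oplus(2,M)\oplus(1,M-1)\,,\qquad
\mS=(M+1,1)\oplus(M,2)\oplus(M-1,1)\,.
\]
In each case the middle term has the opposite parity to the other two. The first
central charge in (\ref{central}) is nonzero and is an anticommutator, so every
submodule has superdimension zero. No proper nonzero partial sum has this property,
so both modules are irreducible.

\paragraph{Proof of (B2).}
Grade the algebra by the weight of the fermionic $su(2)$. Then $\mA$ is an
irreducible highest-weight module, with highest-weight space $\mathbb{C}\Omega$. It
is determined up to isomorphism by $M$ and the charges (\ref{central}), which do not
involve $x_k$. This gives $J$. The same argument with the bosonic $su(2)$ applies to
$\mS$.

Let $J_2$ be the two-particle isomorphism on the factors $k,k+1$. Since the flip
preserves $U(z_k)U(z_{k+1})$, the map $\id\otimes J_2\otimes\id$ commutes with
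$su(2|2)$. It fixes $\Omega$, which generates $\mA$, so it restricts to $J$. For
$\mS$ we apply this to the dual space, which is generated by $\langle1\cdots1|$.

For generic $w$, the product $\mB\otimes V(w)$ is a single irreducible long
multiplet; see Eq.\ (2.19) of \cite{Beisert06}. Both sides of (\ref{JR}) are
$su(2|2)$ maps on it, and they agree on $|3\cdots3\rangle$ or on
$|1\cdots1\rangle$. Hence they are equal.

\paragraph{Proof of (B3).}
We first treat $\mB=\mA(\bz)$. Among the rapidities of a string, $\Rh(z_i,z_j)$ is
singular only for $j=i+1$. There it has a simple pole, whose residue annihilates
$\mN_i$.

The matrix $\Rh(\mB,w)=\Rh_1(z_1,w)\cdots\Rh_M(z_M,w)$ is holomorphic near
$w=z_k$, jointly in $w$ and the string. Indeed, the only singular factor is
$\Rh_{k-1}(z_{k-1},w)$. At $w=z_k$ the factor $\Rh_k$ is the identity, and the factors
to its right do not touch the positions $k-1,k$. The residue therefore acts on a
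vector of $\mN_{k-1}$, and vanishes. The same reasoning applies to the inverse
$\Rh(w,\mB)$, whose only singular factor is $\Rh_{k+1}(w,z_{k+1})$. Thus
$\Rh(\mB,z_k)$ is finite and invertible for every $k$.

Let $\mC=\mA_{0,M-1}$, so that $\mB\subset\mC\otimes V(z_M)$. The matrices
$\Rh(\mB',\mB)$ and $\Rh(\mB',\mC)$ are products of the $\Rh(\mB',z_k)$. They
therefore have invertible limits, which we call $\Rh(\mB,\mB)$ and $\Rh(\mB,\mC)$.

We now use induction on $M$, starting from $\Rh(z,z)=\id$. Since
$\Rh(\mB',\mC)=\Rh(\mC',\mC)\,\Rh(z'_M,\mC)$, the induction hypothesis gives
\begin{equation}
\Rh(\mB,\mC)=\id\otimes\Rh(z_M,\mC)\qquad\mbox{on }\ \mB\otimes\mC\,.
\label{BC}
\end{equation}
On $\mB\otimes\mB$, unitarity gives
\[
\big(\id\otimes\Rh(z_M,\mB)\big)\,\Rh(\mB,\mB)=\Rh(\mB,\mC)\otimes\id\,.
\]
Because $\Rh(z_M,z_M)=\id$, we have $\Rh(z_M,\mB)=\Rh(z_M,\mC)\otimes\id$. By
(\ref{BC}), the right-hand side above is therefore $\id\otimes\Rh(z_M,\mB)$. This
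operator is injective, so $\Rh(\mB,\mB)=\id$.

For $\mS$ we use the inverse transposed matrices $(\Rc^{-1})^T$. They obey the same
Yang-Baxter equation, unitarity and initial condition. By the formula for $R^{-1}$
below (\ref{quad}), they too are singular on a string only for $j=i+1$, with a
simple pole whose residue annihilates $\mN_i^\perp$. The dual of $\mS$ is
$\bigcap_k\mN_k^\perp$, so the argument carries over unchanged.

\paragraph{The maps (\ref{rect}).}
Let $\psi=\id\otimes\Rh(z_{a+1},\mA_{1a})$, acting on
$\mA_{0,a+1}\otimes\mA_{1a}$. It leaves the first $a$ factors alone, so its image
lies in $\mA_{0a}\otimes V^{\otimes a}$. On the other hand,
$\mA_{0,a+1}\subset V\otimes\mA_{1,a+1}$. By (\ref{BC}), $\psi$ is the restriction
of the bijection
\[
\id\otimes\Rh(\mA_{1,a+1},\mA_{1a}):\quad V\otimes\mA_{1,a+1}\otimes\mA_{1a}\to
V\otimes\mA_{1a}\otimes\mA_{1,a+1}\,.
\]
Hence $\psi$ is injective, with image in $\mA_{0a}\otimes\mA_{1,a+1}$. The second
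map in (\ref{rect}) is the transpose of the same construction for $(\Rc^{-1})^T$.

\paragraph{Proof of (B4).}
For full spaces $V(\bz)$, apply (\ref{cross}) once for each pair of particles. Now
write $\mB=Z/Z'$ with $Z'\subset Z\subset V(\bz)$. Lift $Y$ to an operator on
$V(\bz)$ that has its image in $Z$ and vanishes on $Z'$. Conjugation by the block
S-matrix preserves both properties, so the supertraces over $V(\bz)$ reduce to
supertraces over $\mB$. The resulting identity then passes to the subquotient
$\bar\mC$ of the other block.

\section{Proof of the boundary fusion formulas}\label{sec:boundproof}

\paragraph{Proof of (K1).}
The bulk and boundary Yang-Baxter equations are the braid relations of the group of
signed permutations \cite{Cherednik}. Any two reduced words for a group element
differ by braid moves, so they give the same operator. The length of a signed
permutation is its number of inversions plus the sum of the moduli of its negative
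entries \cite{BB}. This yields, for arbitrary lists,
\begin{align}
\KK(\bz,\by)&=\KK(\bz)\,\Rc(\by,\bar\bz)\,\KK(\by)\,,\label{split}\\
\Rc_k(z_k,z_{k+1})\,\KK(\bz)&=\KK(\bz^{(k)})\,\Rc_{M-k}(-z_{k+1},-z_k)\,,
\label{exch}\\
\KK^\bw(\bz)&=\Rc(\bz,\bw)\,\KK(\bz)\,\Rc(\bw,\bar\bz)\,,\label{dress}
\end{align}
where $\bz^{(k)}$ is $\bz$ with $z_k$ and $z_{k+1}$ interchanged. Indeed, in each
line both sides represent the same signed permutation, and have as many factors as
its length. These lengths are $n(n+1)/2$ for a list $(\bz,\by)$ of $n$ particles,
$M(M+1)/2+1$, and $M(M+1)/2+2MN$, respectively.

On a generic string, $\KK(\bz)$ and $\KK(\bz^{(k)})$ are finite and invertible. By
(\ref{exch}), $\KK(\bz)$ maps the kernel of $\Rc_{M-k}(-z_{k+1},-z_k)$ onto that of
$\Rc_k(z_k,z_{k+1})$. Repeated use of (\ref{exch}) also gives
\[
\Rc(\bz,\by)\,\KK(\bz,\by)=\KK(\by,\bz)\,\Rc(\bar\by,\bar\bz)\,.
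\]
Inserting (\ref{split}) and passing to bound states, we obtain (\ref{fusedBYBE}).

\paragraph{Proof of (K2).}
Let $K^\mB(w)=\Rc(w,\mB)K(w)\Rc(\mB,-w)$. Both $L$ and $K_\mB$ satisfy
(\ref{mixed}), so $\Gamma=LK_\mB^{-1}$ commutes with $K^\mB(w)$ for all $w$. It then
commutes with every product (\ref{Kfused}) built from $K^\mB$. By (\ref{dress}), it
commutes in particular with
\[
\Rh(\mB',\mB)\,K_{\mB'}\,\Rc(\mB,\bar\mB')
\]
for any nearby bound state $\mB'$ of the same type and size.

Let $\mB'\to\mB$. The first factor becomes the identity by (B3), and we find
\begin{equation}
(\Gamma'\otimes\id_\mB)\,\Rc(\mB,\bar\mB)=\Rc(\mB,\bar\mB)\,(\Gamma\otimes\id_{\bar\mB})\,,
\qquad\Gamma'=K_\mB^{-1}\,\Gamma\,K_\mB\,.
\end{equation}
Multiply on the right by $(Y\otimes\id)\,\Rc(\mB,\bar\mB)^{-1}$, where $Y$ is any
operator on $\mB$, and take the supertrace over the last factor. The scalar in (B4)
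is finite and nonzero, so
\begin{equation}
\str(Y)\,\Gamma'=\str_\mB(\Gamma\,Y)\otimes\id_{\bar\mB}\,.
\end{equation}
An even $Y$ with $\str Y=1$ shows that $\Gamma'=\gamma\otimes\id$ for an even
operator $\gamma$ on $W$. Then $\str_\mB[(\Gamma-\gamma\otimes\id)Y]=0$ for all $Y$,
so $\Gamma=\gamma\otimes\id$. Since $\gamma$ commutes with $K^\mB(w)$, it commutes
with $K(w)$. By irreducibility it is a scalar.

\paragraph{Proof of (K3).}
Because $a_3(z,w)=a_3(-w,-z)$, equation (\ref{mixed}) is unchanged when $\Rc$ is
replaced by $\Rh$. By (\ref{JR}) and unitarity, $L=J^{-1}K_{\mB^*}\bar J$ is then a
solution of (\ref{mixed}), and (K2) applies.

\section{Proof of the fusion relations}\label{sec:Tproof}

\paragraph{Products and sums.}
We first show that $T$ is multiplicative. (For quantum symmetric pairs, this property
of open-chain transfer matrices is established in \cite{AV}.) By (\ref{split}),
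\[
X(\bz,\by)\phi=\KK^\bw(\bz)\,\Rc(\by,\bar\bz)\,\big[X(\by)\phi\otimes\id\big]\,
\Rc(\by,\bar\bz)^{-1}\,\KK'(\bz)^{-1}\,.
\]
Take the supertrace over a bound state $\mC$ of $\by$, using (B4). The factors $r$
that appear multiply to $\nu(\bz,\by)/[\nu(\bz)\nu(\by)]$. Taking next the supertrace
over a bound state $\mB$ of $\bz$ gives
\begin{equation}
T_{\mB\otimes\mC}=T_\mB\,T_\mC\,.
\label{mult}
\end{equation}

Let $\psi$ be a product of $\Rc$'s or $\Rh$'s that permutes a list $\bz$ into $\bz'$.
Applying (\ref{exch}) to both $\KK^\bw$ and $\KK'$ gives
$\psi\,X(\bz)\phi=X(\bz')\phi\,\psi$. Moreover, $\nu$ is symmetric in the rapidities.
Hence two subquotients that are identified by $\psi$ have the same transfer matrix.
The choice $\psi=\Rc(\mB,\mC)$ shows that $[T_\mB,T_\mC]=0$.

Finally, supertraces are additive on exact sequences. Thus (\ref{koszul}) and
(\ref{mult}) give (\ref{wronski}).

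\paragraph{Flips.}
Let $\mB_2$ be the two-particle bound state of $(z_k,z_{k+1})$, of the same type as
$\mB$. Let $\KK'(\bz)$ act with this pair fused and the other particles left unfused.
By (\ref{split}), it is a product of one factor $K'_{\mB_2}$, some factors
$\Rc(\mB_2,-z_j)$ and $\Rc(z_j,\bar\mB_2)$, and factors that do not involve the pair.

Under the flip, each factor is transported by $J_2$ or $\bar J_2$, up to a scalar.
The scalars of the bulk factors are the same for $\KK'$ and for $\KK^\bw$, so they
cancel in $X$. The factor $K'_{\mB_2}$ contributes $1/c'$.

By (\ref{dress}), the factor $K^\bw_{\mB_2}$ contributes $c$, times the change in the
normalization of the S-matrices with the chain. For $\mS$ there is no such change. For
$\mA$ the normalization is
\[
\prod_{j=k}^{k+1}\prod_{l=1}^Na_3(z_j,w_l)\,a_3(w_l,-z_j)
=\Big(\frac{x_{k-1}}{x_{k+1}}\Big)^{N}\,\frac{F(-x_{k+1})}{F(x_{k-1})}\,\frac{1}{f(x_k)}\,,
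\]
which changes by the factor $f(x_k)/f(1/x_k)$. Since $J_2$ induces $J:\mB\to\mB^*$,
the supertrace in (\ref{Tdef}) is multiplied by the scalars (\ref{sigal}).

It remains to check that $\nu$ is unchanged. By (\ref{rdef}), the product
$r(z_k,y)\,r(z_{k+1},y)$ does not involve $x_k$ for any other rapidity $y$. The
remaining factors that involve $x_k$ are
\[
\kappa(x_{k-1},x_k)\,\kappa(x_k,x_{k+1})\,r(z_k,z_{k+1})
=\frac{2\,\kappa(x_{k-1},x_{k+1})}{v(x_k)}\,,
\]
and this is invariant. We have proved (\ref{Tflip}).

\paragraph{Proof of (\ref{main}).}
By (\ref{wronski}), the unitriangular matrices $\mathbf{S}=(S_{ij})$ and
$\mathbf{A}=((-1)^{j-i}A_{ij})$ are inverse to each other. Split the indices into those
below $k$, equal to $k$, and above $k$:
\[
\mathbf{S}=\begin{pmatrix}\mathbf{S}_<&\mathbf{s}&\mathbf{Z}\\0&1&\mathbf{s}'\\0&0&\mathbf{S}_>
\end{pmatrix}.
\]
The upper right block of $\mathbf{A}$ is
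$\mathbf{S}_<^{-1}(\mathbf{s}\mathbf{s}'-\mathbf{Z})\,\mathbf{S}_>^{-1}$. The blocks
$\mathbf{S}_<$ and $\mathbf{S}_>$ are not affected by the flip of $x_k$. Hence
(\ref{Tflip}) gives
\[
(\mathbf{s}\mathbf{s}'-\mathbf{Z})^*=\alpha_k\,(\mathbf{s}\mathbf{s}'-\mathbf{Z})\,,\qquad
\mathbf{Z}^*=\sigma_k\,\mathbf{Z}\,.
\]
Solving for $\mathbf{Z}$ gives the first relation in (\ref{main}). Exchanging the roles
of $\mathbf{S}$ and $\mathbf{A}$ gives the second.

\paragraph{Proof of (\ref{dets}) and (\ref{hirota}).}
The two determinants in (\ref{dets}) are equal, by Jacobi's theorem on the
complementary minors of the inverse matrices $\mathbf{S}$ and $\mathbf{A}$. For $a=1$
or $s=1$, they equal $T_{a,s}$ by definition. The maps (\ref{rect}) are products of
S-matrices, so additivity and (\ref{mult}) give
\[
T_{a,2}=A_{0a}A_{1,a+1}-A_{0,a+1}A_{1a}\,,\qquad
T_{2,s}=S_{0s}S_{1,s+1}-S_{0,s+1}S_{1s}\,,
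\]
in agreement with (\ref{dets}).

For $a,s\ge3$, apply (\ref{main}) with $k=2$. It shows that the rows $i=0,1,2$ of
$(S_{i,s+j})$ are combinations of the two rows $(S_{2,s+j})$ and $(S^*_{2,s+j})$.
Hence the determinant vanishes. Finally, (\ref{hirota}) is the Desnanot-Jacobi identity
for the matrix $(S_{i,s+j})_{0\le i,j\le a}$.

\section{Proof of the generating functionals}\label{sec:Wproof}

The derivation of (\ref{main}), and hence of (\ref{explicit}), used only
(\ref{wronski}) and (\ref{Tflip}). It therefore suffices to show that the functions
(\ref{claim}) obey these two relations and reduce to $\Lambda$ for $M=1$. The latter is
immediate, and (\ref{wronski}) is the identity $\mW^{-1}\mW=1$. For (\ref{Tflip}), we
must show that the first function in (\ref{claim}) is invariant under $x\to1/x$, where
$x=x_k$, and that so is $f(x)$ times the second. We abbreviate $q=q(x)$,
$\bar q=q(1/x)$, $f=f(x)$ and $\bar f=f(1/x)$.

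\paragraph{Branes at an angle.}
The product $h(z_1)\cdots h(z_M)$ is invariant, because its factors telescope or depend
only on $u$. Each coefficient in (\ref{expand}) is a signed sum of words in
$\sA,\sB,\sC,\sG,\sH$, with the $j$-th letter evaluated at $z_j$. Apart from functions
of $u$, the variable $x$ enters only the letters $k$ and $k+1$, through the factors
\[
\begin{array}{l|ccccc}
 &\sA&\sG&\sC&\sH&\sB\\ \hline
\mbox{letter }k&1/(fq)&1/q&\bar q&\bar q&\bar q\\
\mbox{letter }k+1&q&q&q&1/\bar q&\bar f/\bar q
\end{array}
\]

In $\mW$, the inverse of the square bracket in (\ref{Wtheta}) is the sum of all words
in $\sG,\sH,\sC$ that do not contain $\sG\sH$. Such a word may be preceded by one $\sB$
and followed by one $\sA$. Hence letter $k$ is not $\sA$, letter $k+1$ is not $\sB$, and
the pair is not $\sG\sH$. By the table, every remaining pair contributes $1$ or
$q\bar q$. Thus $\Lambda^S_M$ is invariant.

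In $\mW^{-1}$, the words have the form $\sA^j\,\mathsf{X}\,\sB^l$, with
$\mathsf{X}\in\{1,\sG,\sH,\sC,\sG\sH\}$. After multiplication by $f$, the possible
pairs contribute
\[
\begin{array}{c|c|c|c|c|c}
\sA\sA,\ \sA\sG,\ \sA\sC&\sA\sH&\sG\sB&\sH\sB,\ \sC\sB,\ \sB\sB&\sA\sB&\sG\sH\\ \hline
1&1/(q\bar q)&f\bar f/(q\bar q)&f\bar f&\bar f/(q\bar q)&f/(q\bar q)
\end{array}
\]
Only the last two entries are not invariant. They occur in just two words,
$\sA^{k-1}(\sA\sB)\sB^{M-k-1}$ and $\sA^{k-1}(\sG\sH)\sB^{M-k-1}$, which have the same
sign. The ratios of $Q$'s cancel in $\sG(z_k)\sH(z_{k+1})$, since
$u(z_k)=u(z_{k+1})+i$. By (\ref{letters}), all other factors of the two words agree.
Their sum is therefore proportional to $(f+\bar f)/(q\bar q)$, and so $f\Lambda^A_M$ is
invariant.

\paragraph{Two $Y=0$ branes.}
The functional $\mW$ defined by (\ref{W0}) has the form of the right-hand side of
(\ref{Wtheta}), with
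\[
(\sA,\sG,\sH,\sB,\sC)=(\lambda_4,\lambda_3,\lambda_2,\lambda_1,0)\,.
\]
These letters differ from (\ref{letters}) in two ways: $q(x)$ and $f(x)$ are replaced
by $q(1/x)$ and $f(1/x)$, and the factor $u^+/u^-$ is moved from $\sB,\sH$ to
$\sA,\sG$. Neither change affects the argument above. It now shows that $\Lambda^A_M$
and $\bar f\Lambda^S_M$ are invariant.

By (\ref{eig0}), the product $h(z_1)\cdots h(z_M)$ is $1/f$ times an invariant. Since
$f\bar f$ is invariant, the first function in (\ref{claim}) is invariant, and so is $f$
times the second. This completes the proof. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{Karowski}
M.~Karowski, ``On the bound state problem in 1+1 dimensional field theories,''
Nucl. Phys. B153 (1979) 244.

\bibitem{KRS}
P.~P. Kulish, N.~Yu. Reshetikhin and E.~K. Sklyanin, ``Yang-Baxter equation and
representation theory I,'' Lett. Math. Phys. 5 (1981) 393.

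\bibitem{Cherednik}
I.~V. Cherednik, ``Factorizing particles on a half-line and root systems,''
Theor. Math. Phys. 61 (1984) 977.

\bibitem{Sklyanin}
E.~K. Sklyanin, ``Boundary conditions for integrable quantum systems,''
J. Phys. A21 (1988) 2375.

\bibitem{MN}
L.~Mezincescu and R.~I. Nepomechie, ``Fusion procedure for open chains,''
J. Phys. A25 (1992) 2533.

\bibitem{Zhou}
Y.-K. Zhou, ``Row transfer matrix functional relations for Baxter's eight-vertex and
six-vertex models with open boundaries via more general reflection matrices,''
Nucl. Phys. B458 (1996) 504.

\bibitem{Beisert05}
N.~Beisert, ``The $su(2|2)$ dynamic S-matrix,'' arXiv:hep-th/0511082.

\bibitem{BLN}
N.~Beisert, M.~de Leeuw and P.~Nag, ``Fusion for the one-dimensional Hubbard model,''
arXiv:1503.04838.

\bibitem{NP}
R.~I. Nepomechie and R.~A. Pimenta, ``Fusion for AdS/CFT boundary S-matrices,''
preprint UMTG--285 (2015).

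\bibitem{HM}
D.~M. Hofman and J.~Maldacena, ``Reflecting magnons,'' arXiv:0708.2272.

\bibitem{AN}
C.~Ahn and R.~I. Nepomechie, ``Yangian symmetry and bound states in AdS/CFT boundary
scattering,'' arXiv:1003.3361.

\bibitem{CY}
D.~H. Correa and C.~A.~S. Young, ``Finite size corrections for open strings/open chains
in planar AdS/CFT,'' arXiv:0905.1700.

\bibitem{Palla}
L.~Palla, ``Yangian symmetry of boundary scattering in AdS/CFT and the explicit form of
bound state reflection matrices,'' arXiv:1102.0122.

\bibitem{Beisert06}
N.~Beisert, ``The analytic Bethe ansatz for a chain with centrally extended $su(2|2)$
symmetry,'' arXiv:nlin/0610017.

\bibitem{ALST}
G.~Arutyunov, M.~de Leeuw, R.~Suzuki and A.~Torrielli, ``Bound state transfer matrix for
$AdS_5\times S^5$ superstring,'' arXiv:0906.4783.

\bibitem{BNPS}
Z.~Bajnok, R.~I. Nepomechie, L.~Palla and R.~Suzuki, ``Y-system for $Y=0$ brane in planar
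AdS/CFT,'' arXiv:1205.2060.

\bibitem{Zhang}
X.~Zhang, J.~Cao, S.~Cui, R.~I. Nepomechie, W.-L. Yang, K.~Shi and Y.~Wang, ``Bethe ansatz
for an AdS/CFT open spin chain with non-diagonal boundaries,'' arXiv:1507.08866.

\bibitem{BN}
Z.~Bajnok and R.~I. Nepomechie, ``Wrapping corrections for non-diagonal boundaries in
AdS/CFT,'' arXiv:1512.01296.

\bibitem{GKV}
N.~Gromov, V.~Kazakov and P.~Vieira, ``Integrability for the full spectrum of planar
AdS/CFT,'' arXiv:0901.3753.

\bibitem{AF}
G.~Arutyunov and S.~Frolov, ``The S-matrix of string bound states,'' arXiv:0803.4323.

\bibitem{MuN}
R.~Murgan and R.~I. Nepomechie, ``Open-chain transfer matrices for AdS/CFT,''
arXiv:0808.2629.

\bibitem{ALT}
G.~Arutyunov, M.~de Leeuw and A.~Torrielli, ``On Yangian and long representations of the
centrally extended $su(2|2)$ superalgebra,'' arXiv:0912.0209.

\bibitem{BR}
V.~Bazhanov and N.~Reshetikhin, ``Restricted solid-on-solid models connected with simply
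laced algebras and conformal field theory,'' J. Phys. A23 (1990) 1477.

\bibitem{Galleas}
W.~Galleas, ``The Bethe ansatz equations for reflecting magnons,'' arXiv:0902.1681.

\bibitem{GKLV}
N.~Gromov, V.~Kazakov, S.~Leurent and D.~Volin, ``Solving the AdS/CFT Y-system,''
arXiv:1110.0562.

\bibitem{PP}
A.~Polishchuk and L.~Positselski, {\it Quadratic Algebras} (AMS, 2005).

\bibitem{BB}
A.~Bj\"orner and F.~Brenti, {\it Combinatorics of Coxeter Groups} (Springer, 2005),
Sections 3.3 and 8.1.

\bibitem{AV}
A.~Appel and B.~Vlaar, ``Boundary transfer matrices arising from quantum symmetric
pairs,'' arXiv:2410.21654.

\end{thebibliography}

\end{document}
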